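\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label={\upshape(\roman*)}}
\newtheoremstyle{dash}{1em}{1em}{\itshape}{}{\bfseries}{. ---}{0.5em}{}
\theoremstyle{dash}
\newtheorem{IntroTheorem}{Theorem}
\renewcommand{\theIntroTheorem}{\Alph{IntroTheorem}}
\swapnumbers
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Corollary}[subsection]{Corollary}
\newcommand{\subsectiondash}[1]{\subsection{#1}\textbf{---}\;}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\spec}{\rightsquigarrow}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}

\title{Orbit closures of $q$-bic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

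\begin{document}
\begin{abstract}
Cheng gave necessary conditions, and stronger sufficient conditions, for one $q$-bic form to specialize to another. I show that specialization is governed exactly by the ranks of a sequence of explicit block matrices, and list all immediate specializations. For every orbit closure, I also construct a resolution of singularities, compute the degree, and determine the singular locus.
\end{abstract}
\maketitle

\section*{Introduction}
Let $V$ be an $n$-dimensional vector space over an algebraically closed field $\kk$ containing $\mathbf F_{q^2}$. A \emph{$q$-bic form} on $V$ is a biadditive pairing $\beta\colon V\times V\to\kk$ which is $q$-linear in its first argument and linear in its second. Through Gram matrices, these forms make up the affine space $M$ of $n$-by-$n$ matrices, on which $\GL_V$ acts by $B\mapsto g^{[1],\vee}Bg$. Here $\vee$ is the transpose, and $[i]$ raises each entry to the power $q^i$. There are finitely many orbits: by \cite[Theorem A]{Cheng}, see also \cite[Theorem 7.1]{KKPSSW}, each contains exactly one of the matrices
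\[
\one^{\oplus a}\oplus\bigoplus\nolimits_{m\ge1}\N_m^{\oplus b_m},
\]
where $\one=(1)$ and $\N_m$ is the upper triangular nilpotent Jordan block of size $m$. The sequence $(a;b_m)_{m\geq1}$ is the \emph{type} of the form. The summands $\N_m$ are its \emph{blocks}, called odd or even according to the parity of $m$. Write $Z_\beta\subseteq M$ for the reduced closure of the orbit of $\beta$, and write $\beta\spec\beta'$ if $\beta'\in Z_\beta$. Invariants of $\beta'$ will carry a prime.

This article concerns the varieties $Z_\beta$, and first of all the question of which forms they contain. Let $r$ be the number of odd blocks of $\beta$, write $x_+=\max\{x,0\}$, and set
\[
A_k=\sum\nolimits_{s\ge0}(k-s)_+\,b_{2s+1},
\qquad
E_k=kr+\sum\nolimits_{s\ge1}\min\{k,s\}\,b_{2s}.
\]
Cheng's invariants are $\Psi_{2k}=E_k$, $\Psi_{2k-1}=A_k+A_{k-2}$, and $\Theta_k=A_k-A_{k-1}$. He shows in \cite[Theorem C]{Cheng} that the inequalities $\Psi_m\le\Psi_m'$ are necessary for $\beta\spec\beta'$, and are sufficient when accompanied by the inequalities $\Theta_m\le\Theta_m'$, which are not necessary.

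To state the exact criterion, let $B$ be a Gram matrix of $\beta$. Let $T_m(\beta)$ be the block bidiagonal matrix whose $m$ nontrivial blocks are $B,B^{[1],\vee},B^{[2]},B^{[3],\vee},\ldots$, arranged in a zigzag:
\[
T_1=(B),\quad
T_2=\begin{pmatrix}B&B^{[1],\vee}\end{pmatrix},\quad
T_3=\begin{pmatrix}B&B^{[1],\vee}\\0&B^{[2]}\end{pmatrix},\quad
T_4=\begin{pmatrix}B&B^{[1],\vee}&0\\0&B^{[2]}&B^{[3],\vee}\end{pmatrix},\ \ldots
\]

\begin{IntroTheorem}\label{thm-order}
For $q$-bic forms $\beta$ and $\beta'$ on $V$, the following are equivalent:
\begin{enumerate}
\item $\beta\spec\beta'$;
\item $\rank T_m(\beta')\le\rank T_m(\beta)$ for all $1\le m\le n+1$;
\item $A_k\le A_k'$ and $E_k\le E_k'$ for all $k\ge1$;
\item the type of $\beta'$ is obtained from that of $\beta$ by a sequence of the six moves in \ref{moves}.
\end{enumerate}
\end{IntroTheorem}

This contains both halves of \cite[Theorem C]{Cheng}, and gives set-theoretic equations for $Z_\beta$. The immediate specializations are listed in \ref{immediate}. The Theorem also decides the case left open at the end of \cite{Cheng}: the form $\one\oplus\N_3^{\oplus2}\oplus\N_8$ does \emph{not} specialize to $\N_1\oplus\N_7^{\oplus2}$, since $A_3=4$ and $A_3'=3$. All inequalities $\Psi_m\le\Psi_m'$ hold for this pair, so they do not suffice in general.

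Cheng closes by asking for the degrees and the singularities of the $Z_\beta$. Both are accessible through his $\perp$-filtration $P_\bullet$, recalled in \ref{standard}. Its members have dimensions $p_m$ given by
\[
p_{2k-1}=a_1+a_3+\cdots+a_{2k-1},\qquad p_{2k}=n-a_2-a_4-\cdots-a_{2k},\qquad\text{where } a_m=\sum\nolimits_{i\ge m}b_i .
\]
Let $\Lambda$ be the set of pairs of positive integers $(i,j)$ such that $i\le p_{m-1}$ and $j\le p_m$ for some $m\ge1$, and let $u_i=\min\{p_m: m \geq 0,\ p_m\ge i\}$.

\begin{IntroTheorem}\label{thm-degree}
The variety $Z_\beta$ has a resolution of singularities by a vector bundle over a partial flag variety. If $\beta\neq0$, then the degree of the cone $Z_\beta$ is the coefficient of $\prod_{i=1}^n x_i^{n-u_i}$ in
\[
\prod_{1\le i<j\le n}\Big(1-\frac{x_i}{x_j}\Big)\prod_{(i,j)\in\Lambda}(1+qx_i+x_j).
\]
For each type, this is a polynomial in $q$ with nonnegative integer coefficients.
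\end{IntroTheorem}

For nonsingular $\beta$, the closure $Z_\beta$ is all of $M$. In all other cases, its singular locus is as follows:

\begin{IntroTheorem}\label{thm-singular}
Suppose that the largest block of $\beta$ has size $2k-1$ or $2k$. Set $\nu=2k$ if $ab_{2k-1}\ne0$, and $\nu=2k-1$ otherwise. Then $Z_\beta$ is smooth at a point $\beta'\in Z_\beta$ if and only if $\beta$ and $\beta'$ have the same corank and at least one of the following holds:
\begin{enumerate}
\item $b_i=b_i'$ for all $i<\nu$;
\item $a=a'$, and there is an odd $m \geq 1$ such that: $b_i=b_i'$ whenever $i<m$ or $i$ is even; $b_i=0$ for all even $i>m+1$; and the odd $i\ge m$ with $b_i\neq0$ differ from one another by at most $2$.
\end{enumerate}
\end{IntroTheorem}

For example, the orbit closure of $\N_3^{\oplus2}$ is smooth at $\N_1\oplus\N_5$, whereas that of $\N_3^{\oplus2}\oplus\N_7$ is singular at $\N_1\oplus\N_5\oplus\N_7$.

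\subsection*{Interrelations}\textbf{---}\;
The model for Theorem \ref{thm-order} is Pokrzywa's description \cite{Pok} of the orbit closures of matrix pencils by inequalities and elementary moves. Block Toeplitz matrices like the $T_m$ are a classical tool there, see \cite{Boley}, and the covering relations for pencils are in \cite{EEK}. The moves themselves occur in \cite[\S6]{Cheng}, some with restricted parameters. For related twisted actions, closure orders are known in terms of Weyl groups: see \cite{He} on $G$-stable pieces and \cite{PWZ} on zip data.

The resolution is a collapsing in the sense of Kempf \cite{Kempf}. It is analogous to the canonical flag spaces which Koskivirta, La Porta, and Reppen \cite{KLR} use to study singularities of Ekedahl--Oort strata, see also \cite{KL}, and \ref{stable} is akin to their description of canonical parabolics by stabilizers. Testing smoothness along torus-stable curves goes back to Carrell and Peterson \cite{Carrell}. The only result of \cite{Cheng} used in the proofs is the classification stated above.

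\subsection*{Outline}\textbf{---}\;
The resolution and a reduction procedure are set up in \S\ref{sec-flags}. Theorems \ref{thm-order}, \ref{thm-degree}, and \ref{thm-singular} are proved in \S\ref{sec-order}, \S\ref{sec-degree}, and \S\ref{sec-singular}, respectively.

\section{Flags}\label{sec-flags}
This Section resolves $Z_\beta$ and draws two consequences. Let $V^{[1]}$ be the Frobenius twist of $V$, with its $q$-linear bijection $v\mapsto v^{[1]}$. View $\beta(u,v)$ as the value of $\beta$ on $u^{[1]}\otimes v$, so that $M=(V^{[1]}\otimes V)^\vee$.

\subsectiondash{Standard bases}\label{standard}
A \emph{standard basis} for $\beta$ consists of an orthonormal basis of the summand $\one^{\oplus a}$ and, for each block $\N_m$, vectors $e_1,\ldots,e_m$ with $\beta(e_i,e_{i+1})=1$; all other pairings vanish. Say that $e_i$ is in \emph{position} $i$, and that $e_m$ is the \emph{last vector} of its block. There are $a_m$ vectors in position $m$, and $c=a_1$ is the corank. The last vectors span the left kernel $K=\{u:\beta(u,V)=0\}$.

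Write $U^\perp=\{v:\beta(U,v)=0\}$. The \emph{$\perp$-filtration} of \cite[\S3]{Cheng} is given by $P_{-1}=0$ and $P_i=P_{i-1}^\perp$. By induction, $P_{2k-1}$ is spanned by the vectors in odd position at most $2k-1$, and $P_{2k}$ by all basis vectors other than those in even position at most $2k$. Thus $\dim P_m=p_m$, these dimensions determine the type, and
\[
P_1\subseteq P_3\subseteq\cdots\subseteq P_-\subseteq P_+\subseteq\cdots\subseteq P_4\subseteq P_2\subseteq P_0=V,
\]
where $P_-$ and $P_+$ are the limits of the odd and even members. Note that
\[
P_\pm=P_\mp^\perp,\qquad \dim P_\pm=(n+r\pm a)/2,\qquad \dim P_2=n-c+b_1.
\]

The torus $H_\beta=\mathbf G_m^c$, with one factor for each block, acts by automorphisms of $\beta$: the factor belonging to a block acts on its vector $e_i$ with weight $(-q)^{i-1}$. The basis vectors in the blocks have distinct nonzero weights, and $\one^{\oplus a}$ is fixed.

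\begin{Proposition}\label{resolution}
Let $\Fl_\beta$ be the variety of flags $F_1\subseteq F_3\subseteq\cdots\subseteq F_2\subseteq F_0=V$ with $\dim F_i=p_i$, and set
\[
\tilde Z_\beta=\{(\gamma,F)\in M\times\Fl_\beta:\gamma(F_{i-1},F_i)=0\text{ for all }i\ge1\}.
\]
This is a vector bundle over $\Fl_\beta$. The projection $\pi\colon\tilde Z_\beta\to M$ is projective, has image $Z_\beta$, and is an isomorphism over the orbit of $\beta$.
\end{Proposition}

\begin{proof}
In a local basis $v_1,\ldots,v_n$ adapted to the flag, $W_F=\sum_iF_{i-1}^{[1]}\otimes F_i$ has basis the $v_i^{[1]}\otimes v_j$ with $(i,j)\in\Lambda$. So the $W_F$ form a subbundle $\mathcal W$ of the trivial bundle, and $\tilde Z_\beta$ is its annihilator. In particular, $\tilde Z_\beta$ is smooth and irreducible.

The locus where all the maps $V/F_i\to(F_{i-1}^{[1]})^\vee$ induced by $\gamma$ are injective is open. It consists of the pairs in which $F$ is the $\perp$-filtration of $\gamma$, so its image is the orbit of $\beta$. Since $\pi$ is projective, its image is therefore $Z_\beta$.

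If $F$ is a point of $\pi^{-1}(\beta)$ with values in a $\kk$-algebra $R$, then inductively $F_i\subseteq P_i\otimes R$, and equality holds as these are subbundles of equal rank. So the fibres of $\pi$ over the orbit are reduced points. A proper morphism with such fibres is a closed immersion, and the orbit is reduced.
\end{proof}

Write $m^*=m+1$ for odd $m$, and $m^*=m-1$ for even $m$.

\begin{Corollary}\label{conormal}
The conormal space of $Z_\beta$ at $\beta$ is $\bigoplus_e e^{[1]}\otimes P_{m(e)^*}\subseteq V^{[1]}\otimes V$, where $e$ runs over the last vectors and $m(e)$ is the size of the block of $e$.
\end{Corollary}

\begin{proof}
The orbit map $\GL_V\to\Fl_\beta$ is smooth. So the tangent space of $\tilde Z_\beta$ at $(\beta,P)$ is spanned by the fibre and by the image of $\mathfrak{gl}_V$. As Frobenius has zero differential, $\mathfrak{gl}_V$ moves $\beta$ in the directions $\beta(-,\xi-)$, and these form the annihilator of $K^{[1]}\otimes V$. Hence the conormal space is $W_P\cap(K^{[1]}\otimes V)$. Finally, the smallest member of the filtration containing a vector in position $m$ is $P_m$ for odd $m$ and $P_{m-2}$ for even $m$, and its orthogonal is $P_{m^*}$.
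\end{proof}

The \emph{reduction} $\bar\beta$ of $\beta$ is the form induced on $P_2/P_1$. Its type is obtained by deleting the blocks $\N_1$ and $\N_2$, and replacing every other block $\N_m$ by $\N_{m-2}$.

\begin{Lemma}\label{reduction}
Suppose that $a_1=a_1'$ and $a_2=a_2'$. Then $\beta\spec\beta'$ if and only if $\bar\beta\spec\bar\beta'$. In that case, $Z_\beta$ is smooth at $\beta'$ if and only if $Z_{\bar\beta}$ is smooth at $\bar\beta'$.
\end{Lemma}

\begin{proof}
Let $X\subseteq M$ be the reduced locally closed set of forms with the given $a_1$ and $a_2$. Then $Z_\beta\cap X$ is open in $Z_\beta$. On $X$, the spaces $P_1$ and $P_2$ are kernels of maps of constant rank, so they define an equivariant morphism from $X$ to a flag variety. The orbit map from $\GL_V$ to the latter has Zariski-local sections. So $X$ is locally the product of the base with a fibre $X_0$, compatibly with types.

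The fibre over $F_1\subseteq F_2$ is open in the linear space of forms with $\gamma(V,F_1)=\gamma(F_1,F_2)=0$. The map $\gamma\mapsto\bar\gamma$ on $X_0$ is the restriction of a linear surjection, so it is smooth. Moreover, $\gamma\in X_0$ has the type of $\beta$ exactly when $\bar\gamma$ has that of $\bar\beta$. Both claims follow, since preimages under smooth morphisms commute with taking reduced closures.
\end{proof}

\section{Specializations}\label{sec-order}
This Section proves Theorem \ref{thm-order}. The necessity of the inequalities comes from:

\begin{Lemma}\label{ranks}
For all $k\ge1$, $\dim\coker T_{2k-1}(\beta)=E_k$ and $\dim\coker T_{2k}(\beta)=A_k$.
\end{Lemma}

\begin{proof}
The matrix $T_m$ represents a map $V\oplus V^{[2]}\oplus\cdots\to V^{[1],\vee}\oplus V^{[3],\vee}\oplus\cdots$ whose components are Frobenius twists of $\beta$ and its dual. So its rank is independent of the basis and additive in orthogonal sums, and it suffices to treat $B=\one$ and $B=\N_\ell$. Let $m\in\{2k-1,2k\}$. The dual of the cokernel consists of the tuples $(y_1,\ldots,y_k)$ such that
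\[
By_i+B^\vee y_{i+1}=0\quad\text{for }0\le i\le\lfloor m/2\rfloor,\qquad\text{where } y_0=y_{k+1}=0.
\]
For $B=\one$, there is no nonzero solution. For $B=\N_\ell$, the equations read $y_{i,j+1}=-y_{i+1,j-1}$ for $1\le j\le\ell$, coordinates out of range being zero. Thus a solution is determined by $y_{1,\ell},\ldots,y_{k,\ell}$ through $y_{i+h,\ell-2h}=(-1)^hy_{i,\ell}$, and $y_{i,\ell}$ is free unless this chain ties it to a coordinate out of range.

If $\ell=2s$, the free $y_{i,\ell}$ are those with $i>k-s$ when $m$ is odd, and there are none when $m$ is even. If $\ell=2s+1$, all are free when $m$ is odd, and those with $i\le k-s$ are free when $m$ is even. The counts are $\min\{k,s\}$, $0$, $k$, and $(k-s)_+$, as claimed.
\end{proof}

\subsectiondash{Moves}\label{moves}
A \emph{move} replaces a summand of a form by another according to one of the following rules. Here $\N_0$ is the form on the zero space, $s\ge1$ in (1)--(5), $s\ge0$ in (6), and $t\ge s$. The last two columns give the resulting increase in $A_k$ and $E_k$, with $\chi_I$ the indicator function of an interval $I$.
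\[
\begin{array}{c|r@{\;\spec\;}l|c|c}
&\multicolumn{2}{c|}{}&A_k&E_k\\\hline
(1)&\N_{2s+1}\oplus\N_{2t+1}&\N_{2s-1}\oplus\N_{2t+3}&\chi_{[s,t]}(k)&0\\
(2)&\N_{2s+1}&\one^{\oplus2}\oplus\N_{2s-1}&\chi_{[s,\infty)}(k)&0\\
(3)&\N_{2s-2}\oplus\N_{2t+2}&\N_{2s}\oplus\N_{2t}&0&\chi_{[s,t]}(k)\\
(4)&\one^{\oplus2}\oplus\N_{2s-2}&\N_{2s}&0&\chi_{[s,\infty)}(k)\\
(5)&\N_{2s}&\one\oplus\N_{2s-1}&(k-s+1)_+&(k-s)_+\\
(6)&\one\oplus\N_{2s}&\N_{2s+1}&(k-s)_+&(k-s)_+
\end{array}
\]

\begin{Lemma}\label{moves-exist}
Every move is a specialization.
\end{Lemma}

\begin{proof}
Specializations persist on adding an orthogonal summand, so it suffices to treat the displayed forms. By \ref{reduction}, the moves (2), (4), (5), and (6) reduce to their smallest cases. Of these, $\one^{\oplus2}\spec\N_2$ and $\one\spec\N_1$ hold because nonsingular forms are dense. The specializations $\N_2\spec\one\oplus\N_1$ and $\N_3\spec\one^{\oplus2}\oplus\N_1$ follow from \ref{resolution}. In both, take for $F_1$ the line $\N_1$. For all later $F_i$, take the same line in the first case, and a totally isotropic plane containing it in the second.

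Moves (1) and (3) are instances of $\N_{u+2}\oplus\N_v\spec\N_u\oplus\N_{v+2}$, where either $u$ is odd and $u\le v$, or $v$ is even and $v\le u$. Start from $\N_u\oplus\N_{v+2}$, with bases $e_1,\ldots,e_u$ and $f_1,\ldots,f_{v+2}$, and change the pairing of $e_u$ with $f_{v+1}$ to a parameter $x$. If $x\ne0$, rescale the first block so that $x=1$. Then, for $0\le d<\min\{u,v\}$, replace
\[
f_{v-d}\text{ by }f_{v-d}-e_{u-d}\ \text{ if $d$ is even},\qquad
e_{u-d}\text{ by }e_{u-d}+f_{v-d}\ \text{ if $d$ is odd}.
\]
Consecutive substitutions are inverse transposes of each other. By the parity hypothesis, the final one adds a vector in position $1$, so it does not affect pairings with earlier vectors. The only net effect is to make the pairing of $f_v$ with $f_{v+1}$ vanish, which gives a standard basis for $\N_{u+2}\oplus\N_v$. Now let $x$ tend to $0$.
\end{proof}

\begin{Proposition}\label{step}
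Suppose that $\alpha_k=A_k'-A_k$ and $\eta_k=E_k'-E_k$ are nonnegative for all $k$, and that $\beta$ and $\beta'$ have different types. Then some move can be applied to $\beta$ which increases each $A_k$ by at most $\alpha_k$ and each $E_k$ by at most $\eta_k$.
\end{Proposition}

\begin{proof}
Write $\Delta^2f_k=f_{k+1}-2f_k+f_{k-1}$. The definitions give $\alpha_0=\eta_0=0$ and
\[
\Delta^2\alpha_k=b_{2k+1}'-b_{2k+1}\ \ (k\ge0),\qquad
\Delta^2\eta_k=b_{2k}-b_{2k}'\ \ (k\ge1),
\]
\[
a-a'=2\eta_k-\alpha_k-\alpha_{k-1}\quad(k\gg0).
\]
In particular, $\alpha$ and $\eta$ are not both zero. Both eventually have slope $d=r'-r$.

\smallskip\noindent\textbf{Case $\alpha=0$.}
Let $[s,t]$, with $t\le\infty$, be a maximal interval on which $\eta>0$. Either $s=1$ or $\Delta^2\eta_{s-1}>0$, so $\beta$ has a summand $\N_{2s-2}$. If $t$ is finite, then also $\Delta^2\eta_{t+1}>0$, so $\beta$ has a block $\N_{2t+2}$; use (3). If $t=\infty$, then $a\ge 2\eta_k\geq2$ for large $k$; use (4).

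\smallskip\noindent\textbf{Case $\alpha\neq0$.}
Let $[u+1,t]$ be the first maximal interval on which $\alpha>0$. If $t$ is finite, then $\sum_{k=u+1}^t\Delta^2\alpha_k\le-2$. So $\beta$ has two blocks $\N_{2k+1}$ with $k$ in this interval; apply (1) to them. If $t=\infty$ and $\beta$ has a block $\N_{2k+1}$ with $k>u$, apply (2) to it. Otherwise $\alpha$ is convex, so that $d\ge1$ and
\[
(k-u)_+\le\alpha_k\le d(k-u)_+.
\]
Let $\N_{2s}$ be the largest even block of $\beta$, with $s=0$ if there is none. Then $\eta$ is concave on $[s,\infty)$, so $\eta_k\ge d(k-s)_+$. It follows that $a\ge d(2u+1-2s)$. If $u<s$, apply (5) to $\N_{2s}$. If $u=s$, then $a\ge1$; apply (6) to $\one\oplus\N_{2s}$. If $u>s$, then $a\ge3$; apply (4) to $\one^{\oplus2}\oplus\N_{2s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-order}]
Semicontinuity of rank gives (i)$\Rightarrow$(ii). By \ref{ranks}, (ii) gives the inequalities of (iii) for $k\le k_0=\lceil n/2\rceil$. On $[k_0,\infty)$, both $\alpha$ and $\eta$ are affine of slope $d=r'-r$. Since $0\le\alpha_{k_0}\le dk_0+\sum_ssb_{2s+1}$ and the last sum is less than $n/2$, this slope is nonnegative, and (iii) follows. Each move strictly increases $(A,E)$ and there are finitely many types, so iterating \ref{step} gives (iii)$\Rightarrow$(iv). Finally, (iv)$\Rightarrow$(i) is \ref{moves-exist}.
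\end{proof}

\begin{Corollary}\label{immediate}
The immediate specializations are exactly the moves of \ref{moves} in which the unchanged summand $\delta$ satisfies the corresponding condition:
\begin{enumerate}[label={\upshape(\arabic*)}]
\item $s=t$, or $\delta$ has no odd block of size in $[2s+1,2t+1]$;
\item $\delta$ has no odd block of size at least $2s+1$;
\item $s=t$, or $\delta$ has no even block of size in $[2s,2t]$;
\item $\delta$ has no even block of size at least $2s$;
\item $\delta$ has no summand $\one$ and no block of size greater than $2s$;
\item $\delta$ has no summand $\one$ and no block of size greater than $2s+1$.
\end{enumerate}
\end{Corollary}

\begin{proof}
By Theorem \ref{thm-order}, every immediate specialization is a move, and a move is immediate unless another move with smaller increments applies to the same form. Below (1) or (2) lie the moves (1) and (2) on proper subintervals, and similarly for (3) and (4). Below (5) lie the moves (1), (2), (6) with parameter $s'\ge s$, and (3), (4), (5) with $s'>s$. Below (6) lie all moves with $s'>s$. In each case, the stated condition says that $\delta$ lacks the summands needed for any of these.
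\end{proof}

\section{Degrees}\label{sec-degree}
This Section computes degrees on the resolution \ref{resolution}, which already gives the first assertion of Theorem \ref{thm-degree}.

\begin{proof}[Proof of Theorem \ref{thm-degree}]
The bundle $\mathcal E=\tilde Z_\beta$ is the kernel of $M\otimes\mathcal O\to\mathcal W^\vee$. Its bundle of lines maps birationally onto the projectivization of $Z_\beta$, so
\[
\deg Z_\beta=\int_{\Fl_\beta}c(\mathcal E)^{-1}=\int_{\Fl_\beta}c(\mathcal W^\vee).
\]
Pull back to the variety of complete flags $V_1\subset\cdots\subset V_n$, and let $x_i=c_1((V_i/V_{i-1})^\vee)$. There $\mathcal W^\vee$ has Chern roots $qx_i+x_j$ for $(i,j)\in\Lambda$, and $\prod_ix_i^{u_i-i}$ has degree $1$ on the fibres over $\Fl_\beta$. A monomial in the $x_i$ has integral $\operatorname{sgn}(w)$ if its exponent is a permutation $w$ of $(n-1,\ldots,1,0)$, and $0$ otherwise. By the Vandermonde identity, the integral of a polynomial $f$ is therefore the coefficient of $\prod_ix_i^{n-i}$ in $f\prod_{i<j}(1-x_i/x_j)$. This gives the formula.

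For positivity, note that $\mathcal W$ is the pullback of $\mathcal W_0=\sum_iF_{i-1}\boxtimes F_i$ along the map $(\mathrm{Fr},\mathrm{id})\colon\Fl_\beta\to\Fl_\beta\times\Fl_\beta$. Expand $c(\mathcal W_0^\vee)=\sum c_{vw}\,\omega_v\times\omega_w$ in Schubert classes. The integers $c_{vw}$ depend only on $\Lambda$ and the $p_m$. They are degrees of Chern classes of the globally generated bundle $\mathcal W_0^\vee$ on products of Schubert varieties, so are nonnegative by \cite[Example 12.1.7]{Fulton}. Then $\deg Z_\beta=\sum c_{vw}\,q^{\deg\omega_v}\int\omega_v\omega_w$, and each integral is $0$ or $1$.
\end{proof}

\subsectiondash{Example}
For $n=3$, the degrees are:
\[
\begin{array}{c|cccccc}
\beta&\one^{\oplus3}&\one\oplus\N_2&\N_3&\one^{\oplus2}\oplus\N_1&\N_1\oplus\N_2&\one\oplus\N_1^{\oplus2}\\\hline
\deg Z_\beta&1&3&3(q^2+q+1)&q^2+5q+1&6&(q+1)^2
\end{array}
\]

\section{Singularities}\label{sec-singular}
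This Section proves Theorem \ref{thm-singular}. By \ref{reduction}, the task is to decide smoothness at the points of $Z_\beta$ where $a_1$ or $a_2$ changes. The method is to study the conormal space at a smooth point as a representation of its automorphism group \emph{scheme}, whose infinitesimal part is very restrictive:

\begin{Lemma}\label{stable}
A subspace $S\subseteq V$ stable under the automorphism group scheme of a form $\beta$ is a member of its $\perp$-filtration.
\end{Lemma}

\begin{proof}
Let $R=\kk[t^{1/q^\infty}]/(t^2)$. This is a local ring in which $t^q=0$, and on whose maximal ideal $\mathfrak m$ the $q$-power map is surjective. Let $\Gamma(\beta)$ be the group of automorphisms of $\beta_R$ congruent to $1$ modulo $\mathfrak m$. I show by induction on $n$ that if $S_R$ is stable under $\Gamma(\beta)$, then $S$ is some $P_i$ or lies between $P_-$ and $P_+$. This suffices, because the monomial matrices with $(q+1)$-th roots of unity as entries preserve $\one^{\oplus a}\cong P_+/P_-$ and act irreducibly on it.

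There is nothing to show for nonsingular $\beta$, so assume $P_1\neq0$. For every linear $\xi\colon V\to P_1$, the map $1+t\xi$ lies in $\Gamma(\beta)$. So $S=0$ or $S\supseteq P_1$; assume the latter. I claim:

\smallskip\noindent$(*)$ \emph{Let $h\equiv1\bmod\mathfrak m$ be a linear automorphism of $V_R$ which fixes $P_1$ pointwise and satisfies $\beta(hx,hy)=\beta(x,y)$ for all $x\in V_R$ and $y\in P_{2,R}$. Then $h$ preserves $S_R$.}

\smallskip
Indeed, let $\gamma=\beta(h-,h-)$. It induces a map $P_{1,R}^{[1]}\to(V/P_2)_R^\vee$ which is surjective modulo $\mathfrak m$, hence surjective. Extracting $q$-th roots, there is a linear $\xi\colon V_R\to\mathfrak mP_{1,R}$ with $\gamma(\xi x,-)=(\beta-\gamma)(x,-)$ for all $x$. Then $h(1+\xi)=h+\xi$ lies in $\Gamma(\beta)$. As $\xi$ has image in $S_R$, the claim follows.

Apply $(*)$ to $h=1+t\ell(-)v$, where $v\in V$ and $\ell\in(V/P_2)^\vee$. This shows that $S=V$ or $S\subseteq P_2$. In the latter case, write $P_2=P_1\oplus\bar V$ and $V=P_2\oplus U$, and let $g\in\Gamma(\bar\beta)$. Since $\bar V\cap P_1=0$, the map $V^{[1]}\to\bar V^\vee$ is surjective. So there is a linear $\zeta\colon U_R\to\mathfrak mV_R$ with $\beta(\zeta u,y)=\beta(u,g^{-1}y-y)$ for all $u\in U_R$ and $y\in\bar V_R$. The map $h$ equal to $1$ on $P_1$, to $g$ on $\bar V$, and to $1+\zeta$ on $U$ satisfies the hypotheses of $(*)$. Therefore $S/P_1$ is stable under $\Gamma(\bar\beta)$, and induction applies.
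\end{proof}

\subsectiondash{Conormal spaces at smooth points}\label{gauss}
From now on, $\beta$ has corank $c\ge1$. Let $\sigma$ be the largest of the dimensions $\dim P_{m^*}$ with $b_m\ne0$, so that $c\le\sigma\le\dim P_2$. Let $\beta'$ be a smooth point of $Z_\beta$, fix a standard basis for it, and let $C\subseteq V^{[1]}\otimes V$ be the conormal space of $Z_\beta$ at $\beta'$.

The subspace in \ref{conormal} is fixed by a Borel subgroup of $\GL_{V^{[1]}}\times\GL_V$, so its orbit in the Grassmannian under this product is closed. The conormal spaces form a vector bundle on the smooth locus of $Z_\beta$, so $C$ lies in that orbit. Thus
\[
C=\bigoplus\nolimits_{j=1}^cv_j^{[1]}\otimes S_j,
\]
where $v_1,\ldots,v_c$ are independent, $0\neq S_1\subseteq\cdots\subseteq S_c$, and $\dim S_c=\sigma$. Let $L$ be the span of the $v_j$ and let $S=S_c$. These are the smallest subspaces with $C\subseteq L^{[1]}\otimes S$.

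As $Z_\beta$ is stable under $\GL_V$, the space $C$ annihilates the directions $\beta'(-,\xi-)$, whence $L\subseteq K'$. For the same reason, $C$ is stable under the automorphism group scheme of $\beta'$. This has three consequences:
\begin{enumerate}
\item $L$ is spanned by $c$ of the last vectors of $\beta'$, since it is stable under $H_{\beta'}$;
\item $L^{[1]}\otimes P_1'\subseteq C$, since for $\xi\colon V\to P_1'$ the automorphism $1+t\xi$ acts only on the second factor;
\item $S$ is a member of the $\perp$-filtration of $\beta'$, by \ref{stable}.
\end{enumerate}

\begin{Lemma}\label{join}
Let $\beta'$ be a smooth point of $Z_\beta$. Let $e$ be the last vector of one of its blocks, and $f$ a basis vector in a different block. Let $\beta'_{e,f}$ be obtained from $\beta'$ by changing the pairing of $e$ with $f$ to $1$. Then $\beta'_{e,f}\in Z_\beta$ if and only if $e^{[1]}\otimes f\notin C$.
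\end{Lemma}

\begin{proof}
Let the two blocks have sizes $m_1$ and $m_2$, and let $f$ be in position $i$. The weight $\lambda$ of $H_{\beta'}$ on $e^{[1]}\otimes f$ has two nonzero coordinates, $-(-q)^{m_1}$ and $(-q)^{i-1}$. If $\beta'_{e,f}\in Z_\beta$, then the closure of its $H_{\beta'}$-orbit is a line in $Z_\beta$ through $\beta'$. The direction of this line does not annihilate $e^{[1]}\otimes f$, so this tensor is not in $C$.

For the converse, observe that no other basis tensor of $K'^{[1]}\otimes V$ has weight a rational multiple of $\lambda$. Such tensors have nonzero weight, so a candidate must involve the same two blocks. If its first factor is $e$, the coordinates of its weight have ratio $\pm q^{m_1-j+1}$, with $j\le m_2$ the position of its second factor. Otherwise they have ratio $\pm q^{j-1-m_2}$ with $j\le m_1$. All of these exponents are distinct.

Let $H$ be the largest subtorus of $H_{\beta'}$ on which $\lambda$ is trivial. If $e^{[1]}\otimes f\notin C$, then $C^H=0$ by the observation, so the tangent space of $Z_\beta$ at $\beta'$ contains $M^H$. The fixed locus of a torus on a smooth variety is smooth, and its tangent spaces are the invariant tangent vectors \cite{Iversen}. So $Z_\beta^H$ has the dimension of the linear space $M^H$, and hence equals it. Finally, $\beta'_{e,f}\in M^H$.
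\end{proof}

\begin{Proposition}\label{corank}
Every smooth point $\beta'$ of $Z_\beta$ has corank $c$.
\end{Proposition}

\begin{proof}
Otherwise its corank exceeds $c$. By \ref{gauss}(i), it has blocks $e_1,\ldots,e_m$ and $f_1,\ldots,f_\ell$ with $e_m\in L$ and $f_\ell\notin L$. Then $f_\ell^{[1]}\otimes e_1\notin C$, while $e_m^{[1]}\otimes f_1\in C$ by \ref{gauss}(ii). But $\beta'_{f_\ell,e_1}$ and $\beta'_{e_m,f_1}$ are isomorphic, as both join the two blocks into $\N_{m+\ell}$. This contradicts \ref{join}.
\end{proof}

\subsectiondash{Determinantal and balanced forms}\label{special}
Call $\beta$ \emph{determinantal} if its blocks have size at most $2$ and $ab_1=0$. By \ref{standard}, this is equivalent to $\sigma=c$. In this case, $Z_\beta$ has codimension $c^2$ by \ref{conormal}. So it is the variety of all matrices of corank at least $c$, and is smooth at those of corank $c$.

Call $\beta$ \emph{balanced} if all its even blocks have size $2$ and the sizes of its odd blocks differ by at most $2$. Then $P_{m^*}=P_+$ for each odd block $\N_m$. Call $\beta'$ a \emph{rearrangement} of a balanced $\beta$ if it has the same $a$, the same even blocks, and the same number of odd blocks.

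\begin{Lemma}\label{balanced-smooth}
If $\beta$ is balanced and $\beta'$ is a rearrangement of $\beta$, then $\beta'$ is a smooth point of $Z_\beta$.
\end{Lemma}

\begin{proof}
Let $Y$ be the scheme of pairs consisting of a form $\gamma$ and a flag $F_1\subseteq F_-\subseteq F_+$ of dimensions $c$, $(n+r-a)/2$, and $(n+r+a)/2$, such that
\[
\gamma(V,F_1)=\gamma(F_+,F_-)=\gamma(F_-,F_+)=0.
\]
As in \ref{resolution}, $Y$ is a vector bundle over a flag variety and is projective over $M$. I claim that its fibre over $\beta'$ is the reduced point $(P_1',P_-',P_+')$.

Throughout the fibre, $F_1=P_1'$. In a first order deformation of the given point, the $F_\pm^{[1]}$ are constant, so $F_\mp=(P_\pm')^\perp$ is constant too. The point is therefore reduced and isolated. If the rest of the fibre were nonempty, it would contain an $H_{\beta'}$-fixed point by Borel's theorem. At a fixed point, each of $F_\pm$ is spanned by a subspace of $\one^{\oplus a}$ and some basis vectors of the blocks.

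Consider the contributions to $\dim F_-+\dim F_+=n+r$. The summand $\one^{\oplus a}$ contributes at most $a$. A block $\N_2$ contributes $2$, since $e_1\in F_-$ forces $e_2\notin F_+$. In an odd block $\N_m$, let $w_i$ count how many of $F_\pm$ contain $e_i$. Then $w_i+w_{i+1}\le2$, so $\sum w_i\le w_j+m-1\le m+1$ for each odd $j$. These bounds add up to $n+r$, so all are equalities. Hence $F_-\supseteq P_-'$. It follows that $F_-=P_-'$ and $F_+=F_-^\perp=P_+'$, proving the claim.

Thus $Y\to M$ is a closed immersion near $\beta'$, and its image $Z$ is irreducible and smooth at $\beta'$. This applies in particular to $\beta'=\beta$, and $Z\supseteq Z_\beta$. Computing as in \ref{conormal}, the conormal space of $Z$ at $\beta$ is the sum of the $e^{[1]}\otimes P_1$ over the last vectors of even blocks and the $e^{[1]}\otimes P_+$ over those of odd blocks. As $\beta$ is balanced, this is the conormal space of $Z_\beta$. So $Z=Z_\beta$.
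\end{proof}

The next two statements show that these are the only smooth points at which $b_1$ increases.

\begin{Lemma}\label{shape}
Suppose that $\beta$ is not determinantal, and let $\beta'$ be a smooth point of $Z_\beta$ with $b_1'>b_1$. Then all even blocks of $\beta'$ have size $2$, it has an odd block of size at least $3$, and $\sigma$ is one of $\dim P_\pm'$.
\end{Lemma}

\begin{proof}
By \ref{corank}, $L=K'$. Let $e$ be the basis vector of a block $\N_1$ of $\beta'$. Choose $\ell\in V^\vee$ with $\ell(v_c)\neq0$ and $\ell(e)\ne-1$, so that $1+\ell(-)e$ is an automorphism of $\beta'$. For $v\in S$, it changes $v_c^{[1]}\otimes v$ by $\ell(v_c)^qe^{[1]}\otimes v$ modulo $K'^{[1]}\otimes P_1'$. With \ref{gauss}(ii), this shows that $e^{[1]}\otimes v\in C$ if and only if $v\in S$.

Let $f_1,\ldots,f_m$ be a block of $\beta'$ and let $3\le i\le m$. Replacing $f_{i-1}$ by $f_{i-1}-e$ shows that $\beta'_{e,f_i}$ has blocks $\N_{i-1}\oplus\N_{m-i+2}$ in place of $\N_1\oplus\N_m$. This is symmetric under $i\mapsto m+3-i$, so \ref{join} gives
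\[
f_i\in S\iff f_{m+3-i}\in S.
\]

Now $\dim P_1'=c<\sigma\le\dim P_2<\dim P_2'$. By \ref{gauss}(iii), $S=P_j'$ for some $j\ge3$, so $P_3'\subseteq S\subseteq P_4'$. Moreover, $\beta'$ has a block of size at least $3$, for otherwise each $P_j'$ would be $P_1'$ or $P_2'$. In any such block, $f_3\in S$, so $f_m\in S$. Also $f_{m-1}\notin S$: this follows from $f_4\notin S$ if $m\ge4$, and from $S\subseteq P_2'$ if $m=3$. A member of the filtration containing a vector in even position contains all vectors in odd position, so $m$ must be odd. Applied to the largest block, the conditions $f_m\in S$ and $f_{m-1}\notin S$ show that $S$ is $P_-'$ or $P_+'$.
\end{proof}

\begin{Proposition}\label{balanced-necessary}
In the situation of \ref{shape}, $\beta$ is balanced and $\beta'$ is a rearrangement of it.
\end{Proposition}

\begin{proof}
The smooth locus of $Z_\beta$ is open and stable under $\GL_V$. So \ref{shape} applies to every $\gamma$ with $\beta\spec\gamma\spec\beta'$ and $b_1(\gamma)>b_1$. Such forms will be produced with Theorem \ref{thm-order}. Note that $A_k'\ge(b_1+1)k$ for all $k\ge0$.

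\smallskip\noindent\textbf{Step 1.} \emph{$r\ge b_1+2$.}
Suppose that $r=b_1$. Since $c\ge b_1'>r$, the form $\beta$ has a largest even block $\N_{2s}$. Let $\gamma$ be obtained by replacing it with $\one^{\oplus2s-1}\oplus\N_1$. Then $A_k(\gamma)=(b_1+1)k\le A_k'$ and $E_k(\gamma)=E_k+(k-s)_+$. The latter is at most $E_k'$, because $E$ has slope $r$ beyond $s$, while all slopes of $E'$ are at least $r'\geq r+1$.

Suppose instead that $r=b_1+1$. Let $\gamma$ be obtained by replacing the one odd block $\N_m$ with $m\ge3$ by $\one^{\oplus m-1}\oplus\N_1$. Then $A_k(\gamma)=(b_1+1)k$ and $E(\gamma)=E$.

In both cases $\beta\spec\gamma\spec\beta'$ and $b_1(\gamma)>b_1$, but $\gamma$ has no odd block of size at least $3$. This contradicts \ref{shape}.

\smallskip\noindent\textbf{Step 2.} \emph{$\beta$ is balanced.}
The function $\max\{A_k,(b_1+1)k\}$ of $k\ge0$ is convex, integer valued, and zero at $0$. By Step 1, it equals $A_k$ for large $k$. So it is the function $A$ of a sum of $r$ odd blocks with the same total size as those of $\beta$. Let $\gamma$ be obtained from $\beta$ by substituting these for its odd blocks. Then $\beta\spec\gamma\spec\beta'$ and $b_1(\gamma)=b_1+1$.

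By \ref{shape}, the even blocks of $\gamma$, and so of $\beta$, have size $2$, and $\sigma\le\dim P_+(\gamma)=\dim P_+$. If $\N_m$ is the smallest odd block of $\beta$, then $P_{m+1}\supseteq P_+$ has dimension at most $\sigma$. So $P_{m+1}=P_+$, which means that no block has size greater than $m+2$. Thus $\beta$ is balanced, and $\sigma=\dim P_+=(n+r+a)/2$.

\smallskip\noindent\textbf{Step 3.} \emph{$\beta'$ is a rearrangement.}
Write the sizes of the odd blocks of $\beta$ and $\beta'$ as $2\epsilon_i+1$ and $2\epsilon_i'+1$, in increasing order. Let $d=r'-r\ge0$ and $|\epsilon|=\sum\epsilon_i$. By \ref{corank} and \ref{shape}, the even blocks of $\beta'$ are $b_2-d$ copies of $\N_2$.

Consider $A_k''=\sum_{i\le r}(k-\epsilon_i')_+$. It equals $A_k'$ for $k\le\epsilon_r'$ and has slope $r$ from there on, so $A\le A''\le A'$. In particular, $\sum_{i\le r}\epsilon_i'\le|\epsilon|$. So there is an $n$-dimensional form
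\[
\gamma=\one^{\oplus a''}\oplus\N_2^{\oplus b_2}\oplus\bigoplus\nolimits_{i\le r}\N_{2\epsilon_i'+1},
\]
and it satisfies $\beta\spec\gamma\spec\beta'$ and $b_1(\gamma)=\min\{r,b_1'\}>b_1$. By \ref{shape}, $\sigma=(n+r\pm a'')/2$. Therefore $a''=a$ and $\sum_{i\le r}\epsilon_i'=|\epsilon|$. If $d=0$, then $\gamma\cong\beta'$, and the proof is complete.

Suppose that $d>0$. By \ref{shape}, $\dim P_+=\sigma\le\dim P_+'$. In terms of codimensions, this reads $b_2-d+\sum_i\epsilon_i'\le b_2+|\epsilon|$. So $\sum_{i>r}\epsilon_i'\le d$, and hence $\epsilon_i'\le1$ for all $i\le r$. This gives the contradiction
\[
|\epsilon|=\sum\nolimits_{i\le r}\epsilon_i'=r-b_1(\gamma)<r-b_1\le|\epsilon|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-singular}]
Let $\beta'\in Z_\beta$. Then $b_1'=A_1'\ge A_1=b_1$, and if the coranks agree, equality is equivalent to $a_2=a_2'$. Combining \ref{reduction}, \ref{corank}, \ref{special}, \ref{balanced-smooth}, and \ref{balanced-necessary}, the point $\beta'$ is smooth if and only if $a_1=a_1'$ and one of the following holds:
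\begin{enumerate}[label={\upshape(\alph*)}]
\item $\beta$ is determinantal;
\item $\beta$ is balanced and $\beta'$ is a rearrangement of it;
\item $a_2=a_2'$ and $Z_{\bar\beta}$ is smooth at $\bar\beta'$.
\end{enumerate}
Iterate this. The $j$-th reduction of $\beta$ is singular for $j<k$. The $k$-th is nonsingular, so its orbit closure is smooth. Hence $\beta'$ is a smooth point if and only if either $a_i=a_i'$ for all $i\le2k$, or there is a $j<k$ such that $a_i=a_i'$ for all $i\le2j+1$ and the $j$-th reductions satisfy (a) or (b).

Now $a_i=a_i'$ for all $i\le\ell$ exactly when the coranks agree and $b_i=b_i'$ for all $i<\ell$. The $j$-th reduction is determinantal exactly when $j=k-1$ and $ab_{2k-1}=0$. So the first alternative and (a) together amount to condition (i) of the Theorem. Alternative (b) is condition (ii) with $m=2j+1$, and condition (ii) with $m>2k$ implies (i).
\end{proof}

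\subsectiondash{Remarks}
The order and the singular loci do not depend on $q$, but finer local properties do. For $n=2$, the variety $Z_{\one\oplus\N_1}$ is the cone over the smooth rational curve $(x^{q+1}:x^qy:xy^q:y^{q+1})$ in $\mathbf P^3$, and so is normal only when $q=2$. I have not determined which of the $Z_\beta$ are normal or Cohen--Macaulay. Likewise, the minors of the $T_m$ are only shown to define $Z_\beta$ as a set.

\begin{thebibliography}{KKPSSW}
\bibitem[Bol]{Boley} D. L. Boley, \emph{The algebraic structure of pencils and block Toeplitz matrices}, Linear Algebra Appl. \textbf{279} (1998).
\bibitem[Car]{Carrell} J. B. Carrell, \emph{The Bruhat graph of a Coxeter group, a conjecture of Deodhar, and rational smoothness of Schubert varieties}, Proc. Sympos. Pure Math. \textbf{56} (1994).
\bibitem[Che]{Cheng} R. Cheng, \emph{$q$-bic forms}, arXiv:2301.09929.
\bibitem[EEK]{EEK} A. Edelman, E. Elmroth, and B. K\aa gstr\"om, \emph{A geometric approach to perturbation theory of matrices and matrix pencils, II}, SIAM J. Matrix Anal. Appl. \textbf{20} (1999).
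\bibitem[Ful]{Fulton} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem[He]{He} X. He, \emph{The $G$-stable pieces of the wonderful compactification}, Trans. Amer. Math. Soc. \textbf{359} (2007).
\bibitem[Ive]{Iversen} B. Iversen, \emph{A fixed point formula for action of tori on algebraic varieties}, Invent. Math. \textbf{16} (1972).
\bibitem[Kem]{Kempf} G. R. Kempf, \emph{On the collapsing of homogeneous bundles}, Invent. Math. \textbf{37} (1976).
\bibitem[KKPSSW]{KKPSSW} Z. Kadyrsizova, J. Kenkel, J. Page, J. Singh, K. E. Smith, A. Vraciu, and E. E. Witt, \emph{Lower bounds on the $F$-pure threshold and extremal singularities}, Trans. Amer. Math. Soc. Ser. B \textbf{9} (2022).
\bibitem[KL]{KL} J.-S. Koskivirta and L. La Porta, \emph{Decidability of singularities in the Ekedahl--Oort stratification}, arXiv:2603.17604.
\bibitem[KLR]{KLR} J.-S. Koskivirta, L. La Porta, and S. Reppen, \emph{Singularities in the Ekedahl--Oort stratification}, arXiv:2506.16086.
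\bibitem[Pok]{Pok} A. Pokrzywa, \emph{On perturbations and the equivalence orbit of a matrix pencil}, Linear Algebra Appl. \textbf{82} (1986).
\bibitem[PWZ]{PWZ} R. Pink, T. Wedhorn, and P. Ziegler, \emph{Algebraic zip data}, Doc. Math. \textbf{16} (2011).
\end{thebibliography}
\end{document}
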